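\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{nots}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Shallow water models by a resolvent formula]{A short derivation of weakly dispersive shallow water models over large topography by a resolvent formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
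\keywords{Shallow water models, Dirichlet-Neumann operator, bathymetry, consistency}
\subjclass[2010]{Primary: 76B15; 35Q35; 35C20}

\begin{document}

\begin{abstract}
We give a short proof of the approximations of the Dirichlet-Neumann operator due to Emerald and Paulsen, whose precisions are $O(\mu\ve)$, $O(\mu\ve+\mu^2\beta^2)$ and $O(\mu^2\ve+\mu\ve\beta+\mu^2\beta^2)$. The horizontal velocity is written as $(1+\mu A)^{-1}\nabla\psi$, and one coercivity inequality shows that this resolvent is a Lipschitz function of the surface and of the bottom, uniformly in $\mu$. The three estimates then follow from exact identities and the mean value theorem. The second and third estimates are not correct as originally printed. We correct two terms and the Sobolev indices in the constants, and we prove that these corrections are needed. The consistency of the associated Boussinesq and Green-Naghdi type systems is deduced.
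\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}

Three numbers govern the propagation of long waves over a seabed. If $H_0$ is the reference depth, $L$ the wavelength, and $a_{\rm surf}$, $a_{\rm bott}$ the amplitudes of the surface and of the bottom, they are
\[
\mu=\frac{H_0^2}{L^2},\qquad \ve=\frac{a_{\rm surf}}{H_0},\qquad \beta=\frac{a_{\rm bott}}{H_0}.
\]
The errors of the classical shallow water models are powers of $\mu$ \cite{AL,Chazel,WWP}. They persist for linear waves on a flat bottom, although that problem can be solved exactly. One would like models whose error is also small with $\ve$ and $\beta$.

For a flat bottom, Emerald \cite{Emerald} obtained the precisions $O(\mu\ve)$ and $O(\mu^2\ve)$ by keeping the exact dispersion relation. Duch\^ene \cite{Duchene} allowed a variable bottom, with $\ve+\beta$ in place of $\ve$. The formal expansions of Craig, Guyenne, Nicholls and Sulem \cite{CGNS} handle large topography, at the price of inverting a pseudo-differential operator.

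Emerald and Paulsen \cite{EP} proposed three approximations of the Dirichlet-Neumann operator for which the bottom contributes either no error or an error $O(\mu^2\beta^2)$ when $\ve=0$. Their proof is the only one we know. It constructs a hierarchy of approximate potentials on a curved strip, compares each of them with the true potential by elliptic estimates, controls vertical derivatives by induction, and uses symbolic calculus for the bathymetric operators.

In this paper we work with the velocity instead of the potential. On a flat strip, the horizontal velocity solves
\[
(1+\mu A)U=\nabla\psi,
\]
where $A$ is explicit and independent of $\mu$. This equation is equivalent to a system $(P+S)v=F$, in which $S$ is a skew-adjoint Fourier multiplier and the whole geometry sits in a matrix $P$ with positive symmetric part. Hence $(1+\mu A)^{-1}$ is bounded and is a Lipschitz function of the geometry, with no loss of derivatives. In each expansion the exact remainder is then a power of $\mu$ times a Lipschitz function of the geometry, and freezing the geometry in it gains a factor $\ve$ or $\beta$. No vertical derivative is estimated and no symbolic calculus is used.

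Several ingredients come from earlier work. Up to a surface term, $-A$ is the operator $\mathbf T$ used in \cite{CL} and \cite[\S3.1]{Lannes20} to expand the inner velocity field, and an integral identity of the same kind for the potential is used in \cite{Duchene}. The coercivity argument is the standard one for symmetric positive systems \cite{Friedrichs}. The continuation of the flat bottom potential below the true bottom, and the operator $\Lc_1$ that it produces, are taken from \cite{EP}; see also \cite{CGNS}.

\begin{nots}\leavevmode
\begin{itemize}
\item The horizontal variable is $X\in\R^d$, $d=1,2$, and $\nabla$, $\Delta$ act on $X$. We set $\mathrm J^r=(1-\Delta)^{r/2}$ and $|f|_{H^r}=|\mathrm J^rf|_{L^2}$. We write $\psi\in\dot H^{r}$ if $\nabla\psi\in H^{r-1}$.
\item We fix $t_0>d/2$. Lowering $t_0$ only strengthens our estimates, so we may take $t_0\le2$.
\item With $h_{\min}$ and $b_{\max}$ as in \eqref{noncav} below, and $C$ a non-decreasing function independent of $\mu,\ve,\beta$, we set
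\[
M(p,q)=C\Big(\frac1{h_{\min}},\frac1{1-b_{\max}},|\zeta|_{H^{\max\{t_0+2,p\}}},|b|_{H^{\max\{t_0+2,q\}}}\Big),\qquad M(p)=M(p,p).
\]
\item A superscript $\circ$ denotes the value of a quantity at $\ve=0$. A superscript $\flat$ denotes its value at $\ve=\beta=0$.
\end{itemize}
\end{nots}

\subsection{The consistency problem and main results}

Let $\mu\in(0,1]$, $\ve,\beta\in[0,1]$ and $b\in C_c^\infty(\R^d)$. We always assume that
\begin{equation}\label{noncav}
h:=1+\ve\zeta-\beta b\ge h_{\min}>0,\qquad \beta|b|\le b_{\max}<1,
\end{equation}
and we put $h_b=1-\beta b$.

\begin{Def}[{\cite[Chapters 2 and 3]{WWP}}]
Let $\zeta\in H^{t_0+2}$, $\psi\in\dot H^{3/2}$ and $\Omega=\{-h_b<z<\ve\zeta\}$. The potential $\Phi$ is the solution, with $\nabla_{X,z}\Phi\in H^1(\Omega)$, of
\begin{equation}\label{laplace}
\mu\Delta\Phi+\partial_z^2\Phi=0\ \text{ in }\Omega,\qquad \Phi|_{z=\ve\zeta}=\psi,\qquad (\partial_z\Phi-\mu\beta\nabla b\cdot\nabla\Phi)|_{z=-h_b}=0.
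\end{equation}
The Dirichlet-Neumann operator and the averaged velocity are
\[
\G^\mu\psi=(\partial_z\Phi-\mu\ve\nabla\zeta\cdot\nabla\Phi)|_{z=\ve\zeta},\qquad \Vb=\frac1h\int_{-h_b}^{\ve\zeta}\nabla\Phi\,\mathrm dz .
\]
\end{Def}

The water waves equations are
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta-\frac1\mu\G^\mu\psi=0,\\[2pt]
\partial_t\psi+\zeta+\frac\ve2|\nabla\psi|^2=\frac{\mu\ve}2\mathcal N,
\end{cases}
\qquad
\mathcal N=\frac{(\frac1\mu\G^\mu\psi+\ve\nabla\zeta\cdot\nabla\psi)^2}{1+\ve^2\mu|\nabla\zeta|^2}.
\end{equation}

\begin{Def}\label{operators}
With $\kappa=\sqrt\mu|\mathrm D|$, we introduce the Fourier multipliers
\[
\F_1=\frac{\tanh\kappa}{\kappa},\qquad \F_2=\frac{3(1-\F_1)}{\kappa^2},\qquad \F_3=\frac1{\cosh\kappa},\qquad \F_4=\frac{2(1-\F_3)}{\kappa^2}.
\]
We also set, with the functions of $X$ acting after the multipliers,
\begin{equation}\label{Ldef}
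\Lc_1=-\frac{\sinh(\beta b\kappa)}{\beta\kappa\cosh\kappa}=-\sum_{n\ge0}b(\beta b)^{2n}\frac{\kappa^{2n}}{(2n+1)!\cosh\kappa},\qquad \Lc_2=-(\Lc_1+b)\kappa^{-2}.
\end{equation}
Finally, for a vector field $u$, we define
\begin{align}
\mathcal Bu&=-b\F_4\nabla\nabla\cdot(bu)-h_b\nabla\big(b\F_4\nabla\cdot(bu)\big)+h_b(\nabla b)\F_1\nabla\cdot(bu),\label{B}\\
\Q_0u&=\F_1u+\beta\Lc_1u+\ve\zeta\F_1u+\frac{\mu\beta}2\F_4\nabla\nabla\cdot(\Lc_1u)-\frac{\mu\beta^2}2\mathcal Bu,\notag\\
\Q_1u&=hu+\frac\mu3\nabla\Big(\frac{h^3}{h_b^3}\F_2\nabla\cdot u\Big)+\mu\beta\Lc_2\Delta u+\frac{\mu\beta}2\F_4\nabla\nabla\cdot(\Lc_1u)-\frac{\mu\beta^2}2\mathcal Bu.\notag
\end{align}
\end{Def}

Our main result contains Proposition 1.12 of \cite{EP} and the corrected form of Proposition 1.14 there. All comparisons refer to the arXiv text of that paper.

\begin{thm}\label{main}
Let $s\ge0$, assume \eqref{noncav}, and let $\Phi^\circ$ be the solution of \eqref{laplace} for $\ve=0$. Define
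\[
\frac1\mu\G_b\psi=-\nabla\cdot\Big(\frac h{h_b}\int_{-h_b}^0\nabla\Phi^\circ\,\mathrm dz\Big),\qquad \frac1\mu\G_j\psi=-\nabla\cdot(\Q_j\nabla\psi),\quad j=0,1.
\]
Then, whenever the norms on the right-hand side are finite,
\begin{align}
\tfrac1\mu|\G^\mu\psi-\G_b\psi|_{H^s}&\le\mu\ve\,M(s+3)|\nabla\psi|_{H^{s+3}},\label{Gb}\\
\tfrac1\mu|\G^\mu\psi-\G_0\psi|_{H^s}&\le(\mu\ve+\mu^2\beta^2)M(s+3,s+5)|\nabla\psi|_{H^{s+5}},\label{G0}\\
\tfrac1\mu|\G^\mu\psi-\G_1\psi|_{H^s}&\le(\mu^2\ve+\mu\ve\beta+\mu^2\beta^2)M(s+4,s+5)|\nabla\psi|_{H^{s+5}}.\label{G1}
\end{align}
\end{thm}

\begin{remark}\label{corrections}
Estimate \eqref{Gb} is that of \cite{EP}, with one derivative less on $\psi$. Estimates \eqref{G0} and \eqref{G1} have the same precision, range of parameters and norm of $\psi$ as in \cite{EP}. They differ from the printed statements in three places.
\begin{enumerate}
\item The three terms of \eqref{B} have coefficients $(-1,-1,1)$. In \cite{EP} the coefficients are $(1,1,2)$.
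\item Our $\frac1\mu\G_1\psi$ contains $-\mu\beta\nabla\cdot(\Lc_2\nabla\Delta\psi)$, where \cite{EP} has $-\mu\beta\Delta(\Lc_2\Delta\psi)$.
\item In \cite{EP} both constants are written $M(s+3)$.
\end{enumerate}
The estimates fail without these changes, as we prove in Proposition \ref{necessity}. Here is a quick test of the first one. Where $\ve\zeta=0$ and $b\equiv1$, the depth is $1-\beta$, so the coefficient of $-\mu\Delta^2\psi$ in $\frac1\mu\G^\mu\psi$ is $\frac13(1-\beta)^3$. Formula \eqref{B} gives this value, while the printed formula gives $\frac13-\beta-\beta^2+\frac23\beta^3$.
\end{remark}

We now turn to the models.

\begin{Def}
We say that \eqref{WW} is consistent with a system at order $O(\delta)$, with index $n$, if the following holds for all $s\ge0$. Every solution $(\zeta,\psi)$ of \eqref{WW} that is continuous in time with values in $H^{s+n}\times\dot H^{s+n}$ and satisfies \eqref{noncav} solves the system up to a residual of $H^s$ norm at most $\delta N$, where $N=C(M(s+n),|\nabla\psi|_{H^{s+n-1}})$.
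\end{Def}

\begin{thm}\label{thmB}
The equations \eqref{WW} are consistent at order $O(\mu\ve)$, with $n=5$, with
\begin{equation}\label{B1}
\partial_t\zeta-\tfrac1\mu\G_b\psi=0,\qquad \partial_t\psi+\zeta+\tfrac\ve2|\nabla\psi|^2=0.
\end{equation}
Let $\mathrm G_1,\mathrm G_2$ be Fourier multipliers with $|(\mathrm G_j-1)f|_{H^r}\lesssim\mu|f|_{H^{r+2}}$ for all $r\ge0$. Then \eqref{WW} is consistent at order $O(\mu\ve+\mu^2\beta^2)$, with $n=6$, with
\begin{equation}\label{B2}
\begin{cases}
\partial_t\zeta+\nabla\cdot(\Q_0^\circ\nabla\psi)+\ve\mathrm G_1\nabla\cdot(\zeta\mathrm G_2\nabla\psi)=0,\\
\partial_t\psi+\zeta+\frac\ve2(\mathrm G_1\nabla\psi)\cdot(\mathrm G_2\nabla\psi)=0.
\end{cases}
\end{equation}
It is consistent at the same order, with $n=7$, with
\begin{equation}\label{B3}
\partial_t\zeta+\nabla\cdot(h\Vb)=0,\qquad \partial_t\Vb+\tfrac1h\Q_0\nabla\zeta+\tfrac\ve2\nabla|\Vb|^2=0.
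\end{equation}
\end{thm}

\begin{thm}\label{thmGN}
Let $\widetilde\Q_1$ be obtained from $\Q_1$ by replacing $\frac{h^3}{h_b^3}\F_2$ with $\sqrt{\F_2}\frac{h^3}{h_b^3}\sqrt{\F_2}$. Then \eqref{WW} is consistent at order $O(\mu^2\ve+\mu\ve\beta+\mu^2\beta^2)$, with $n=6$, with
\begin{equation}\label{GN1}
\begin{cases}
\partial_t\zeta+\nabla\cdot(\widetilde\Q_1\nabla\psi)=0,\\
\partial_t\psi+\zeta+\frac\ve2|\nabla\psi|^2-\frac{\mu\ve}2h^2(\sqrt{\F_2}\Delta\psi)^2=0.
\end{cases}
\end{equation}
It is consistent at the same order, with $n=7$, with
\begin{equation}\label{GN2}
\begin{cases}
\partial_t\zeta+\nabla\cdot(h\Vb)=0,\\
\partial_t(\mathcal I\Vb)+\mathcal I\big(\frac1h\widetilde\Q_1\nabla\zeta\big)+\frac\ve2\nabla|\Vb|^2+\mu\ve\nabla\mathcal R=0,
\end{cases}
\end{equation}
where
\[
\mathcal Iu=u-\frac\mu{3h}\sqrt{\F_2}\nabla\big(h^3\sqrt{\F_2}\nabla\cdot u\big),\qquad \mathcal R=-\frac{h^2}2(\nabla\cdot\Vb)^2-\frac1{3h}\Vb\cdot\nabla(h^3\nabla\cdot\Vb).
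\]
\end{thm}

\begin{remark}
These are the five systems of \cite{EP}, with the same orders and the same values of $n$, once the bathymetric operators are replaced by those built from $\Q_0$ and $\Q_1$. The function $\mathcal R$ of \cite{EP} has two more terms, proportional to $\Delta|\Vb|^2$. Our computation does not produce them, in agreement with the flat bottom system of \cite{Emerald}.
\end{remark}

\subsection{Outline}
Theorem \ref{main} is proved in Section \ref{secDN}. Sections \ref{secB} and \ref{secGN} deduce Theorems \ref{thmB} and \ref{thmGN} from it. In the appendix, Subsection \ref{A1} bounds the series \eqref{Ldef}, and Subsection \ref{A2} justifies Remark \ref{corrections}. Subsection \ref{A3} states the classical Sobolev inequalities, which are the only estimates that we quote.

\section{Asymptotic expansions of the Dirichlet-Neumann operator}\label{secDN}

\subsection{The Laplace equation in integral form}

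We parametrize $\Omega$ by $(X,y)\in\R^d\times(0,1)$ through
\[
z=\sigma(X,y):=-h_b+yh.
\]
Let $\Hc^r=L^2((0,1);H^r(\R^d))$, with scalar product $(\cdot,\cdot)_r$ and norm $\|\cdot\|_r$. Functions of $X$ are viewed as functions on the strip. We write
\[
I_-f=\int_0^yf,\qquad I_+f=\int_y^1f,\qquad \av f=\int_0^1f,
\]
and we introduce the operators
\[
WU=\nabla\sigma\cdot U-\nabla\cdot(hI_-U),\qquad W^*w=w\nabla\sigma+\nabla(hI_+w),\qquad A=W^*W.
\]

\begin{lemma}\label{integral}
Suppose that $\nabla_{X,z}\Phi\in H^1(\Omega)$ and that $\Phi$ satisfies the first two equations of \eqref{laplace}. Set
\[
U=(\nabla\Phi)(X,\sigma),\qquad w=\tfrac1\mu(\partial_z\Phi)(X,\sigma),\qquad g=(w-\nabla\sigma\cdot U)|_{y=0}.
\]
Then
\begin{equation}\label{Uw}
U+\mu W^*w=\nabla\psi,\qquad w=WU+g.
\end{equation}
\end{lemma}

\begin{proof}
Integrating $\partial_z\Phi$ down from the surface gives $\Phi(X,\sigma)=\psi-\mu hI_+w$. The gradient of this identity is the first equation. For the second, the Leibniz rule and $\Delta\Phi=-\frac1\mu\partial_z^2\Phi$ give
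\[
\nabla\cdot(hI_-U)=\nabla\cdot\int_{-h_b}^{\sigma}\nabla\Phi\,\mathrm dz=\Big[\nabla\sigma\cdot U-w\Big]_0^y=\nabla\sigma\cdot U-w+g.\qedhere
\]
\end{proof}

For the solution of \eqref{laplace} we have $g=0$ and $\Vb=\av U$. The second equation of \eqref{Uw} at $y=1$ is then the classical relation
\begin{equation}\label{GV}
\tfrac1\mu\G^\mu\psi=-\nabla\cdot(h\Vb).
\end{equation}

\subsection{Uniform estimates on the resolvent}

The next definition records how an operator depends on the surface and on the bottom.

\begin{Def}
Let $K$ be an operator between two Hilbert spaces that depends on $\mu$ and on $(\eta,a)=(\ve\zeta,\beta b)$. We say that $K$ is of \emph{class $(p,q)$} if:
\begin{itemize}
\item it is a $C^1$ function of $(\eta,a)\in H^{\max\{t_0+2,p\}}\times H^{\max\{t_0+2,q\}}$ on the open set where $\inf(1+\eta-a)>0$;
\item $K$ and its differential are bounded, independently of $\mu$, in terms of the norms of $\eta$ and $a$ and of $1/\inf(1+\eta-a)$.
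\end{itemize}
\end{Def}

Sums and compositions of operators of class $(p,q)$ are of class $(p,q)$. On the segments joining $(\ve\zeta,\beta b)$ to $(0,\beta b)$ and $(0,\beta b)$ to $(0,0)$, the depth is at least $\min\{h_{\min},1-b_{\max}\}$. The mean value theorem therefore gives, in operator norm,
\begin{equation}\label{freeze}
\|K\|\le M(p,q),\qquad \|K-K^\circ\|\le\ve M(p,q),\qquad \|K^\circ-K^\flat\|\le\beta M(0,q).
\end{equation}

The following proposition is the analytic core of the paper.

\begin{prop}\label{resolvent}
Let $r\ge0$. For every $f\in\Hc^r$ there is a unique pair $(U,w)\in\Hc^r$ such that
\begin{equation}\label{sys}
U+\mu W^*w=f,\qquad w=WU.
\end{equation}
The operator $R:f\mapsto U$ is of class $(r+1,r+1)$ on $\Hc^r$.
\end{prop}

\begin{proof}
In the unknown $v=h\,(U,\sqrt\mu\,w)^T$, system \eqref{sys} reads $(P+S)v=(f,0)^T$, with
\[
P=\frac1h\begin{pmatrix}\mathrm{Id}&\sqrt\mu\,\nabla\sigma\\-\sqrt\mu\,\nabla\sigma^T&1\end{pmatrix},\qquad
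S=\sqrt\mu\begin{pmatrix}0&I_+\nabla\\ I_-\nabla\cdot&0\end{pmatrix}.
\]
By \eqref{prod} and \eqref{quot}, the entries of $P-\mathrm{Id}$ are bounded by $M(r+1)$ in $H^{\max\{t_0+1,r\}}$, uniformly in $y$. Moreover $P$ is of class $(r+1,r+1)$ on $\Hc^r$.

Pointwise, $Pv\cdot v=|v|^2/h\ge c|v|^2$, with $c=1/|h|_{L^\infty}$. The commutator estimate \eqref{comm} and interpolation then give
\[
(Pv,v)_r\ge c\|v\|_r^2-M(r+1)\|v\|_{r-1}\|v\|_r\ge\frac c2\big(\|v\|_r^2-\lambda\|v\|_0^2\big)
\]
for some $\lambda\ge0$ of the form $M(r+1)$. Adding $\lambda(Pv,v)_0\ge c\lambda\|v\|_0^2$, we find
\[
[Pv,v]\ge\frac c2[v,v],\qquad\text{where}\quad[\cdot,\cdot]=(\cdot,\cdot)_r+\lambda(\cdot,\cdot)_0.
\]

The operators $I_+$ and $I_-$ are adjoint to each other on $L^2(0,1)$. So $S$ is a Fourier multiplier in $X$ whose symbol is a bounded skew-adjoint operator on $L^2(0,1)^{d+1}$ at each frequency. Thus $S$, on its domain $\{v\in\Hc^r:Sv\in\Hc^r\}$, is skew-adjoint for $[\cdot,\cdot]$.

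It follows that the closed operator $P+S$ and its adjoint are both bounded below by $c/2$ for this scalar product. Hence $P+S$ is invertible, and its inverse is bounded by $M(r+1)$ on $\Hc^r$. Since $S$ does not depend on the geometry, the inverse is $C^1$, with differential $-(P+S)^{-1}(\mathrm dP)(P+S)^{-1}$. Dividing by $h$ concludes the proof.
\end{proof}

Uniqueness in $\Hc^0$ has two consequences. First, in the setting of Lemma \ref{integral} and if $g\in H^1$, the pair $(U,w-g)$ solves \eqref{sys} with source $\nabla\psi-\mu W^*g$. Therefore
\begin{equation}\label{rep}
U=R(\nabla\psi-\mu W^*g).
\end{equation}
Second, for $f\in\Hc^2$ the pair $(f,Wf)$ solves \eqref{sys} with source $f+\mu Af$. Therefore
\begin{equation}\label{resid}
Rf=f-\mu RAf.
\end{equation}

\subsection{Multi-scale expansions of $\Vb$}

From now on $u=\nabla\psi$. For vector fields $f=f(X)$ we set
\[
\V_kf=\av{RA^kf}\quad(k=0,1,2),\qquad Tf=h\av{Af}.
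\]
By \eqref{rep} with $g=0$ and by \eqref{resid}, we have the exact identities
\begin{equation}\label{exact}
\Vb=\V_0u,\qquad \V_0=1-\mu\V_1=1-\frac\mu hT+\mu^2\V_2.
\end{equation}

\begin{obs}\label{classes}
By \eqref{prod}, $W$ and $W^*$ are of class $(r+1,r+1)$ from $\Hc^{r+1}$ to $\Hc^r$. So $A$ is of class $(r+2,r+2)$ from $\Hc^{r+2}$ to $\Hc^r$. If $f$ does not depend on $y$, then
\[
Wf=\beta\nabla b\cdot f-yh\nabla\cdot f,
\]
which contains no derivative of $\zeta$. Together with Proposition \ref{resolvent}, this shows that
\begin{equation}\label{Vk}
\V_k:H^{r+2k}\to H^r\ \text{ is of class }(r+2k-1,r+2k),\qquad k=1,2.
\end{equation}
Next, $\av{I_+w}=\av{yw}$ gives $h\av{W^*w}=\beta h\av w\nabla b+\nabla(h^2\av{yw})$. Taking $w=Wf$, we recover the Green-Naghdi operator of \cite{AL}:
\begin{equation}\label{T}
\begin{gathered}
Tf=-\tfrac13\nabla(h^3\nabla\cdot f)+\beta T_1f,\\
T_1f=\tfrac12\nabla(h^2\nabla b\cdot f)+\big(\beta h\nabla b\cdot f-\tfrac12h^2\nabla\cdot f\big)\nabla b .
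\end{gathered}
\end{equation}
\end{obs}

We will also use the elementary bounds of Lemma \ref{series}. They say that $\F_j$ and $\Lc_1$ are bounded on $H^r$, and that $\F_j-1$ and $\Lc_1+b$ are of size $\mu$ from $H^{r+2}$ to $H^r$.

In the next two proofs, $O(\delta)$ denotes a function whose $H^r$ norm is at most $\delta M|u|_{H^{r+4}}$, where $M$ is the constant in the estimate being proved. We begin with a flat surface.

\begin{prop}\label{flat}
For $r\ge0$,
\[
|h_b\Vb^\circ-\Q_0^\circ u|_{H^r}\le\mu^2\beta^2M(0,r+4)|u|_{H^{r+4}}.
\]
\end{prop}

\begin{proof}
We take $\ve=0$ and proceed in two steps.

\medskip\noindent\underline{Step 1.} \emph{An exact formula.} The flat bottom potential
\[
\Phi_0=\frac{\cosh((z+1)\kappa)}{\cosh\kappa}\psi
\]
is defined for $-2\le z\le0$, hence on $\Omega$, and Lemma \ref{integral} applies to it. Let $U_0,w_0,g$ be the associated functions. Integration in $z$ and differentiation at $z=0$ give
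\[
h_b\av{U_0}=\F_1u+\beta\Lc_1u,\qquad w_0|_{y=1}=-\F_1\nabla\cdot u.
\]
The second equation of \eqref{Uw} at $y=1$ therefore yields $g=\beta\nabla\cdot(\Lc_1u)$. Since $\sigma=-(1-y)h_b$ and $g$ does not depend on $y$, we have $W^*g=(1-y)h_b\nabla g$.

By \eqref{rep}, $Ru=U_0+\mu RW^*g$. We average this identity and multiply it by $h_b$ to get
\begin{equation}\label{exact2}
h_b\Vb^\circ=\F_1u+\beta\Lc_1u+\mu\beta Z^\circ f,
\end{equation}
where
\[
f=\nabla\nabla\cdot(\Lc_1u),\qquad Zf=h\av{R\big((1-y)hf\big)}.
\]
Note that $|f|_{H^{r+2}}\le M(0,r+4)|u|_{H^{r+4}}$.

\medskip\noindent\underline{Step 2.} \emph{Freezing the bottom.} By \eqref{resid},
\[
Z=\tfrac12h^2-\mu Y,\qquad Yf=h\av{RA\big((1-y)hf\big)},
\]
and $Y$ is of class $(r+2,r+2)$ from $H^{r+2}$ to $H^r$. Hence \eqref{freeze} gives
\[
Z^\circ f=Z^\flat f+\tfrac12(h_b^2-1)f+O(\mu\beta).
\]
On gradients, $\mu A^\flat=\kappa^2I_+I_-$. Two integrations in $y$ then show that
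\[
R^\flat\big((1-y)f\big)=\frac{\sinh((1-y)\kappa)}{\kappa\cosh\kappa}f,\qquad\text{so that}\qquad Z^\flat f=\tfrac12\F_4f.
\]
Since $h_b^2-1=-\beta b(1+h_b)$, formula \eqref{exact2} becomes
\begin{equation}\label{almost}
h_b\Vb^\circ=\F_1u+\beta\Lc_1u+\frac{\mu\beta}2\F_4f-\frac{\mu\beta^2}2b(1+h_b)f+O(\mu^2\beta^2).
\end{equation}
Finally, we replace $\F_1$ and $\F_4$ by $1$ in \eqref{B}, and then $-b$ by $\Lc_1$. This gives
\[
\mathcal Bu=-b(1+h_b)\nabla\nabla\cdot(bu)+O(\mu)=b(1+h_b)f+O(\mu).
\]
So the right-hand side of \eqref{almost} is $\Q_0^\circ u+O(\mu^2\beta^2)$.
\end{proof}

We now let the surface move.

\begin{prop}\label{flux}
For $r\ge0$,
\begin{align}
|h\Vb-h\Vb^\circ|_{H^r}&\le\mu\ve\,M(r+2)|u|_{H^{r+2}},\label{Vb}\\
|h\Vb-\Q_0u|_{H^r}&\le(\mu\ve+\mu^2\beta^2)M(r+2,r+4)|u|_{H^{r+4}},\label{V0}\\
|h\Vb-\Q_1u|_{H^r}&\le(\mu^2\ve+\mu\ve\beta+\mu^2\beta^2)M(r+3,r+4)|u|_{H^{r+4}}.\label{V1}
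\end{align}
\end{prop}

\begin{proof}
In each case we subtract from \eqref{exact} its value at $\ve=0$, and apply \eqref{freeze} and \eqref{Vk}. First, $\Vb-\Vb^\circ=-\mu(\V_1-\V_1^\circ)u$, which proves \eqref{Vb}.

Next, applying \eqref{freeze} to $h\V_1$ gives
\[
h\Vb=h_b\Vb^\circ+\ve\zeta u+O(\mu\ve).
\]
Since $\Q_0u=\Q_0^\circ u+\ve\zeta u+O(\mu\ve)$, estimate \eqref{V0} follows from Proposition \ref{flat}.

Lastly, applying \eqref{freeze} to $h\V_2$ gives
\begin{equation}\label{best}
h\Vb=h_b\Vb^\circ+\ve\zeta u-\mu(T-T^\circ)u+O(\mu^2\ve).
\end{equation}
Let $\theta=h^3/h_b^3-1$, so that $|\theta|_{H^{r+3}}\le\ve M(r+3)$. The operator $T_1$ is polynomial in $h$, so \eqref{T} yields
\[
-(T-T^\circ)u=\tfrac13\nabla(h_b^3\theta\,\nabla\cdot u)+O(\ve\beta)=\tfrac13\nabla(\theta\,\F_2\nabla\cdot u)+O(\ve\beta+\mu\ve).
\]
On the other hand, $\frac\mu3\F_2\Delta=\F_1-1$ and $\mu\Lc_2\Delta=\Lc_1+b$. As $u$ is a gradient, it follows that
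\[
\Q_1u=\Q_0^\circ u+\ve\zeta u+\tfrac\mu3\nabla(\theta\,\F_2\nabla\cdot u).
\]
Estimate \eqref{V1} now follows from \eqref{best} and Proposition \ref{flat}.
\end{proof}

\subsection{Multi-scale expansions of $\G^\mu$}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $\frac1\mu\G_b\psi=-\nabla\cdot(h\Vb^\circ)$. In view of \eqref{GV}, it suffices to take the divergence in Proposition \ref{flux} with $r=s+1$.
\end{proof}

\begin{remark}
The error $\mu\ve\beta$ comes only from the simplification of $T-T^\circ$. By \eqref{best}, the explicit operator $\Q_0^\circ+\ve\zeta-\mu(T-T^\circ)$ satisfies \eqref{V1} with the better precision $\mu^2\ve+\mu^2\beta^2$.
\end{remark}

\section{Consistency of the Boussinesq type systems}\label{secB}

In this section and the next, $(\zeta,\psi)$ solves \eqref{WW} with $\zeta\in H^{s+n}$, $u\in H^{s+n-1}$ and $n\ge5$. We write $O_r(\delta)$ for a function of $H^r$ norm at most $\delta N$. Recall that $H^r$ is an algebra for $r\ge2$.

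Proposition \ref{resolvent} gives $h\Vb=O_{s+n-1}(1)$. With \eqref{GV}, \eqref{exact} and \eqref{Vk}, we obtain
\begin{equation}\label{basic}
\partial_t\zeta=O_{s+n-2}(1),\qquad \mathcal N=O_{s+n-2}(1),\qquad \Vb=u+O_{s+n-3}(\mu).
\end{equation}
When $n=7$, the chain rule then shows that an operator of class $(s+5,s+7)$ has a time derivative of norm at most $\ve N$. In that case we also have, in $H^{s+4}$,
\begin{equation}\label{dtu}
\partial_tu=-\nabla\zeta-\tfrac\ve2\nabla\big(|u|^2-\mu\mathcal N\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
The claim for \eqref{B1} follows from \eqref{Gb} and \eqref{basic}.

For \eqref{B2} we have $n=6$, so $\mathrm G_ju=u+O_{s+3}(\mu)$. Therefore
\[
\mathrm G_1\nabla\cdot(\zeta\mathrm G_2u)=\nabla\cdot(\zeta\F_1u)+O_s(\mu),\qquad \mathrm G_1u\cdot\mathrm G_2u=|u|^2+O_s(\mu).
\]
We conclude by \eqref{G0} and \eqref{basic}.

The first equation of \eqref{B3} is exact. For the second, we differentiate $\Vb=(1-\mu\V_1)u$ in time and use \eqref{basic} and \eqref{dtu}:
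\[
\partial_t\Vb=\V_0\partial_tu+O_s(\mu\ve)=-\V_0\nabla\zeta-\tfrac\ve2\nabla|\Vb|^2+O_s(\mu\ve).
\]
By \eqref{V0} with $\zeta$ in the role of $\psi$, we have $\V_0\nabla\zeta=\frac1h\Q_0\nabla\zeta+O_s(\mu\ve+\mu^2\beta^2)$.
\end{proof}

\section{Consistency of the Green-Naghdi type systems}\label{secGN}

\begin{proof}[Proof of Theorem \ref{thmGN}]
We have
\[
\widetilde\Q_1u-\Q_1u=\tfrac\mu3\nabla\big[\sqrt{\F_2}-1,\theta\big]\sqrt{\F_2}\nabla\cdot u.
\]
The $H^r$ norm of this difference is at most $\mu^2\ve M(r+3)|u|_{H^{r+4}}$. Hence \eqref{V1} also holds for $\widetilde\Q_1$.

\medskip\noindent\underline{Step 1.} \emph{System \eqref{GN1}.} The first equation follows from \eqref{V1} with $r=s+1$. By \eqref{GV} and \eqref{basic},
\[
\tfrac1\mu\G^\mu\psi+\ve\nabla\zeta\cdot u=-h\nabla\cdot u+\beta\nabla b\cdot u+O_{s+2}(\mu).
\]
Consequently
\begin{equation}\label{N}
\mathcal N=h^2(\nabla\cdot u)^2+O_{s+2}(\mu+\beta).
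\end{equation}
Since $\sqrt{\F_2}\nabla\cdot u=\nabla\cdot u+O_{s+2}(\mu)$, this gives the second equation.

\medskip\noindent\underline{Step 2.} \emph{System \eqref{GN2}.} Put $\nu=\mu^2+\mu\beta$ and $\mathcal I=1+\mu\mathcal D$. By \eqref{exact},
\[
\mathcal I\V_0-1=\mu\big(\mathcal D-\tfrac1hT\big)+\mu^2(\V_2-\mathcal D\V_1).
\]
By \eqref{T} and \eqref{Fj}, $\mathcal D-\frac1hT=\mu\mathcal D'-\frac\beta hT_1$, where $\mathcal D'$ is of class $(s+3,s+3)$ from $H^{s+4}$ to $H^s$. So, between these spaces, $\mathcal I\V_0-1$ has norm at most $\nu N$, and its time derivative has norm at most $\ve\nu N$. With \eqref{dtu}, we deduce that
\[
\partial_t(\mathcal I\Vb)=\mathcal I\V_0\partial_tu+O_s(\ve\nu)=-\mathcal I\V_0\nabla\zeta-\tfrac\ve2\nabla\big(|u|^2-\mu\mathcal N\big)+O_s(\ve\nu).
\]
We replace $\V_0\nabla\zeta$ by $\frac1h\widetilde\Q_1\nabla\zeta$, using \eqref{V1} with $r=s+2$ and with $\zeta$ in the role of $\psi$. Finally, \eqref{exact}, \eqref{T} and \eqref{basic} give
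\[
u=\Vb-\frac\mu{3h}\nabla(h^3\nabla\cdot\Vb)+O_{s+2}(\nu).
\]
Together with \eqref{N}, this yields $\frac12(|u|^2-\mu\mathcal N)=\frac12|\Vb|^2+\mu\mathcal R+O_{s+2}(\nu)$, which completes the proof.
\end{proof}

\appendix
\section{}

\subsection{On the operators $\F_j$ and $\Lc_1$}\label{A1}

\begin{lemma}\label{series}
Let $r\ge0$, and let $\F$ be one of $\F_1,\dots,\F_4,\sqrt{\F_2}$. Then
\begin{align}
|\F f|_{H^r}&\lesssim|f|_{H^r},&|(\F-1)f|_{H^r}&\lesssim\mu|f|_{H^{r+2}},\label{Fj}\\
|\Lc_1f|_{H^r}&\le M(0,r)|f|_{H^r},&|(\Lc_1+b)f|_{H^r}&\le\mu M(0,r)|f|_{H^{r+2}}.\label{L1}
\end{align}
\end{lemma}

\begin{proof}
Each $\F$ is a bounded, smooth, even function of $\kappa$ that equals $1$ at the origin. This proves \eqref{Fj}.

Let $m_n$ be the $n$-th multiplier in \eqref{Ldef}. From $\kappa^{2n}/(2n)!\le\cosh\kappa$ we get $0\le m_n\le1$, and $m_n\le\kappa^2$ for $n\ge1$. Also $1-m_0\le\kappa^2$. By \eqref{prod}, it thus suffices to prove that
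\[
\sum_{n\ge0}x_n\le M(0,r),\qquad\text{where}\quad x_n=|b(\beta b)^n|_{H^p},\quad p=\max\{t_0,r\}.
\]
The tame estimate \eqref{tame} gives
\[
x_{n+k}\le c_p\,b_{\max}^k\,x_n+c_p\,|(\beta b)^k|_{H^p}|b|_{L^\infty}b_{\max}^n.
\]
We fix $k$ such that $c_pb_{\max}^k\le\frac12$ and sum over $n\le m$. This gives
\[
\tfrac12\sum_{n\le m}x_n\le\sum_{n<k}x_n+M(0,r),
\]
and the right-hand side is of the form $M(0,r)$, independently of $m$.
\end{proof}

\subsection{On the necessity of the corrections}\label{A2}

This subsection is not used in the proofs of the theorems.

\begin{prop}\label{necessity}
\leavevmode
\begin{enumerate}
\item If \eqref{B} is replaced by the operator printed in \cite{EP}, then \eqref{G0} and \eqref{G1} are false. If the printed term $-\mu\beta\Delta(\Lc_2\Delta\psi)$ is used, then \eqref{G1} is false, with either version of $\mathcal B$.
\item Let $s\ge t_0$. In \eqref{G1}, the index $s+4$ for $\zeta$ cannot be lowered to $s+3$. In \eqref{G0} and \eqref{G1}, the index $s+5$ for $b$ cannot be lowered to $s+4$.
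\end{enumerate}
\end{prop}

\begin{proof}
We take all data in $C_c^\infty$, write $x=X_1$, and let $\mu\to0$. Then $\F_j\to1$, $\Lc_1\to-b$, $\Lc_2\to-\frac12b+\frac16\beta^2b^3$ and, by \eqref{resid}, $R\to1$. These limits hold on smooth functions, in every Sobolev norm.

\medskip\noindent\underline{Step 1.} \emph{The formulas.} Let $\ve=0$, $\beta>0$ and $\gamma=\nabla\cdot(bu)$. Using the printed $\mathcal B$ changes $\frac1\mu\G_j\psi$ by
\[
\frac{\mu\beta^2}2\nabla\cdot\big(2b(1+h_b)\nabla\gamma+3h_b\gamma\nabla b\big)+o(\mu).
\]
Using the printed $\Lc_2$ term changes $\frac1\mu\G_1\psi$ by
\[
\frac{\mu\beta}2\nabla\cdot\big((1-\beta^2b^2)\Delta\psi\,\nabla b\big)+o(\mu).
\]
Choose $b=x$ and $\psi=\frac12c_2x^2+\frac16c_3x^3$ near the origin. At the origin, the two leading terms equal $7\mu\beta^2c_2$ and $\frac12\mu\beta c_3$. By Theorem \ref{main}, our operators have errors $O(\mu^2)$. So, for suitable $c_2$ and $c_3$, the modified operators have errors at least of order $\mu$ in $L^2$.

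\medskip\noindent\underline{Step 2.} \emph{The indices.} When $\beta=0$ or $\ve=0$, let $E=\lim\mu^{-2}(h\Vb-\Q_1u)$. An estimate with a lowered index would bound $|\nabla\cdot E|_{H^s}$ by the corresponding constant. We use below that the principal part of $A$ is $-h^2I_+I_-\nabla\nabla\cdot$, that $\F_2=1+\frac25\mu\Delta+\cdots$, and that $\F_4=1+\frac5{12}\mu\Delta+\cdots$.

Let $\beta=0$ and $\ve>0$. Then \eqref{exact} gives $E=h\av{A^2u}-\frac2{15}\nabla(h^3\Delta^2\psi)$. Moreover
\[
Au=-h\Delta\psi\,\nabla h-\tfrac12(1-y^2)h^2\nabla\Delta\psi,\qquad \av{I_+I_-1}=\tfrac13.
\]
Therefore
\[
\nabla\cdot E=\tfrac\ve3h^4\Delta\psi\,\Delta^2\zeta+\cdots,
\]
where the dots stand for a polynomial involving at most three derivatives of $\zeta$. Since $H^s$ is an algebra, this polynomial is controlled by $|\zeta|_{H^{s+3}}$. Take $\zeta=\lambda^{-s-3}\chi\cos(\lambda x)$, with $\chi$ a bump function on whose support $\Delta\psi=1$. As $\lambda\to\infty$, $|\zeta|_{H^{s+3}}$ stays bounded while $|\nabla\cdot E|_{H^s}\to\infty$.

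Now let $\ve=0$ and $\beta>0$. Then $\Q_1u=\Q_0u$, and the proof of Proposition \ref{flat} shows that
\[
h_b\Vb-\Q_0u=-\mu^2\beta(Y^\circ-Y^\flat)f+\tfrac12\mu\beta^2\big(\mathcal Bu-b(1+h_b)f\big).
\]
Since $\av{I_+I_-(1-y)}=\frac5{24}$, the terms of $E$ with four derivatives on $b$ are
\[
\tfrac5{24}\beta\big((1-h_b^4)-(1-h_b^2)\big)(u\cdot\nabla)\nabla\Delta b.
\]
Hence
\[
\nabla\cdot E=\tfrac5{24}\beta h_b^2(1-h_b^2)\,u\cdot\nabla\Delta^2b+\cdots,
\]
where the dots involve at most four derivatives of $b$. We conclude as before with $b=b_0+\lambda^{-s-4}\chi\cos(\lambda x)$, where $b_0=\frac12$ and $\psi=x$ on the support of $\chi$.
\end{proof}

\subsection{Classical estimates}\label{A3}

We refer to \cite[Appendix B]{WWP} for the following product, tame product and commutator estimates. For $t_0>d/2$ and $r\ge0$,
\begin{align}
|fg|_{H^r}&\lesssim|f|_{H^{\max\{t_0,r\}}}|g|_{H^r},\label{prod}\\
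|fg|_{H^r}&\le c_r\big(|f|_{L^\infty}|g|_{H^r}+|f|_{H^r}|g|_{L^\infty}\big),\label{tame}\\
\big|[\mathrm J^r,f]g\big|_{L^2}&\lesssim|f|_{H^{\max\{t_0+1,r\}}}|g|_{H^{r-1}}.\label{comm}
\end{align}
By the same reference, if $r\ge t_0$ and $1+g\ge c_0>0$, then
\begin{equation}\label{quot}
\Big|\frac1{1+g}-1\Big|_{H^r}\le C\Big(\frac1{c_0},|g|_{H^r}\Big).
\end{equation}

\end{document}
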